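\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Entire downward solitons by envelopes]{Entire downward solitons in Minkowski space: a short proof by envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bayard's theorem on entire downward solitons of the scalar curvature flow with prescribed values at infinity. The Legendre transform of the soliton is approximated by envelopes of subsolutions, whose second derivatives are estimated by averaging over Lorentz transformations. The proof uses no ordinary differential equation, no boundary estimate and no Pogorelov estimate. It also shows that the solitons have pinched curvature.
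\end{abstract}

\noindent
{\it Keywords: translating soliton, Minkowski space, scalar curvature, obstacle problem}.\\\\
\noindent
{\it 2020 Mathematics Subject Classification:} 35J60, 53C50, 53E10.

\section{Introduction}
We work in the Minkowski space $\R^{n,1}$, $n\geq3$, whose metric is $dx_1^2+\cdots+dx_n^2-dx_{n+1}^2$. For $\xi\in\R^n$ with $|\xi|<1$, put
$$\nu(\xi)=\frac{1}{\sqrt{1-|\xi|^2}}\qquad\mbox{and}\qquad\gamma(\xi)=(I-\xi\otimes\xi)^{1/2}.$$
If $|Du|<1$, the graph of $u$ is spacelike, and its principal curvatures $\kappa_1\geq\cdots\geq\kappa_n$ are the eigenvalues of
$$\mathcal{A}[u]=\nu\,\gamma^{-1}D^2u\,\gamma^{-1},$$
where $\nu$ and $\gamma$ are evaluated at $Du$. We write $\mathcal{H}_k[u]=\sigma_k(\kappa)/\binom{n}{k}$, with $\sigma_k$ the $k$-th elementary symmetric function. A $C^2$ function is called \emph{admissible} if $|Du|<1$, $\mathcal{H}_1[u]>0$ and $\mathcal{H}_2[u]>0$. Given a constant $C>1$, the function $u(x)-t$ solves the forced scalar curvature flow $\nu\dot u=\mathcal{H}_2[u]^{1/2}-C$ exactly when $u$ solves the \emph{downward soliton equation}
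\begin{equation}\label{soliton}
\mathcal{H}_2[u]^{\frac12}=C-\frac{1}{\sqrt{1-|Du|^2}}.
\end{equation}
Let
$$\Ct=\sqrt{1-\frac{1}{C^2}},\qquad a=\frac{1}{C^2}\sqrt{\frac{n-2}{n}},\qquad B=\{\xi\in\R^n:\ |\xi|<\Ct\}.$$
Our purpose is to prove the main theorem of Bayard \cite[Theorem 3]{Bay} by a simpler method.

\begin{thm}\label{main}
For every $f:\partial B\to\R$ of class $C^2$, equation \eqref{soliton} has exactly one admissible solution $u:\R^n\to\R$ such that
\begin{equation}\label{asympt}
u(x)=\Ct|x|-a\log|x|+f\Big(\Ct\frac{x}{|x|}\Big)+o(1)\qquad\mbox{as }|x|\to+\infty.
\end{equation}
This solution is smooth and convex, and for some constant $c$ it satisfies
\begin{equation}\label{pinching}
\mathcal{H}_1[u]\leq c\,\mathcal{H}_2[u]^{\frac12}\qquad\mbox{on }\R^n.
\end{equation}
\end{thm}

We know of two earlier proofs. Bayard constructs the radial soliton and computes its expansion at infinity, builds barriers from its translates as in \cite{T,SX}, and solves Dirichlet problems on large convex domains. This needs the boundary $C^2$ estimate of \cite{Bay03}, the curvature estimate of Urbas \cite{U}, and a delicate interior gradient estimate. Ren, Wang and Xiao \cite{RWX} treat the corresponding equation for $\mathcal{H}_k$. They too start from the radial soliton. They then solve Dirichlet problems for the Legendre transform, with $C^2$ estimates up to the boundary, and pass to the limit by means of local $C^1$ and $C^2$ estimates.

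We keep the Legendre transform and replace the other steps by three observations.
\begin{enumerate}
\item The function $-a\log(\Ct^2-|\xi|^2)$ solves the transformed equation up to a bounded error. This gives explicit barriers.
\item The average of two subsolutions, moved by opposite boosts, is a subsolution. The envelope of the subsolutions lying under an obstacle is therefore $C^{1,1}$. This gives approximate solutions, with no boundary to consider.
\item The same averaging, applied to rotations, bounds $n-1$ principal curvatures from below. Since $\kappa_1\kappa_2\leq\sigma_2$, it bounds all of them from above.
\end{enumerate}
The last argument degenerates where $Du=0$, and there a short maximum principle takes over. Apart from classical algebraic and geometric formulas, the proof relies only on Hopf's maximum principle and on the interior regularity theory of concave uniformly elliptic equations.

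\begin{rem}
1. Whether \eqref{pinching} holds for non-radial solitons is asked in \cite[Remark 1]{Bay}. It is proved in \cite{RWX} that their curvatures are bounded and that they are strictly convex. We neither use nor prove the strict convexity of $u$.
\\2. Theorems 1 and 2 of \cite{Bay}, on radial solitons and on the Dirichlet problem, are not needed here and are not reproved.
\end{rem}

Several ideas come from earlier work. The transformed equation is taken from \cite{WX,RWX}. Bounding the second derivatives of an envelope by averaging over automorphisms is the method of Bedford and Taylor \cite{BT} for the complex Monge--Amp\`ere equation in a ball, which Berman \cite{Be} adapted to envelopes under an obstacle. Infinitesimal rotations and boosts serve for boundary estimates in \cite{CNS5,RWX}, and weighting a curvature by a function of the normal, as in Section \ref{sec near}, is also a device of \cite{CNS5}. For related solitons see \cite{SX} (mean curvature) and \cite{QWW} (no forcing term).

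Section \ref{sec dual} introduces the transformed equation and its barriers. The approximate solutions are constructed in Section \ref{sec obstacle}, and Theorem \ref{main} is proved in Section \ref{sec entire}. An appendix states the regularity theorem that we use.

\section{The dual equation}\label{sec dual}
\subsection{The Legendre transform}
Let $\Gamma_2$ be the convex cone of symmetric matrices with $\sigma_1,\sigma_2>0$, and $\Gamma_n$ the cone of positive definite ones. Set
$$F(X)=\Big(\sigma_2(X)\big/\tbinom n2\Big)^{\frac12}\quad\mbox{on }\Gamma_2,\qquad G(X)=\frac{1}{F(X^{-1})}\quad\mbox{on }\Gamma_n.$$
Both functions are smooth, concave and homogeneous of degree one, have positive definite derivative, and equal $1$ at $I$. For $F$, and for the passage from eigenvalues to matrices, see \cite{CNS3}. For $G$, note that it is the power mean of exponent $-2$ of the numbers $\sqrt{\lambda_i\lambda_j}$, $i<j$, where the $\lambda_i$ are the eigenvalues of $X$. This also shows that $G$ tends to $0$ at $\partial\Gamma_n$. We set $G=0$ outside $\Gamma_n$, so that $G$ is continuous and non-decreasing on all symmetric matrices. Concavity and homogeneity give
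\begin{equation}\label{superadd}
G(X+mI)\geq G(X)+m\qquad\mbox{for }X\in\Gamma_n,\ m\geq0.
\end{equation}

For a function $v$ of $\xi\in B$ we put
$$v^*(x)=\sup_{\xi\in B}\big(x\cdot\xi-v(\xi)\big),\qquad\Lambda[v]=\nu^{-1}\gamma\,D^2v\,\gamma,\qquad G[v]=G(\Lambda[v]).$$
Suppose that $v$ is convex on $B$, and smooth with $D^2v>0$ on a ball $B'\subset B$. Then $Dv$ is a diffeomorphism from $B'$ onto an open set where $u=v^*$ is smooth, and at $x=Dv(\xi)$ we have $Du=\xi$ and $\mathcal{A}[u]=\Lambda[v]^{-1}$. On that set \eqref{soliton} is thus equivalent to
\begin{equation}\label{dual}
G[v]=\psi,\qquad\mbox{where }\psi=\frac{1}{C-\nu}.
\end{equation}
A \emph{subsolution} is a $C^2$ function $w$ on an open subset of $B$ such that $G[w]\geq\psi$. Since $\psi>0$ on $B$, subsolutions have positive definite Hessian.

\subsection{Lorentz invariance}
Extend a function $w$ homogeneously by $W(y,s)=s\,w(y/s)$, and let $N(\xi)=\nu(\xi)\,(\xi,1)$, a point of the unit hyperboloid. The vectors orthogonal to $N(\xi)$ are the $Z=(z,z\cdot\xi)$ with $z\in\R^n$, and
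$$\langle Z,Z\rangle=|\gamma z|^2,\qquad D^2W_{N(\xi)}(Z,Z)=\nu^{-1}D^2w_\xi(\gamma^2z,\gamma^2z)=\Lambda[w](\gamma z,\gamma z).$$
So $\Lambda[w]$ represents the restriction of $D^2W$ to $N^\perp$ in an orthonormal basis.

Let $(T_t)$ be either a group $e^{tJ}$ of rotations of $\R^n$, with $J$ skew-symmetric, or the group of boosts in the plane of a unit vector $e\in\R^n$ and the vertical axis. Write $T_t(\xi,1)=\ell_t(\xi)\,(\tau_t\xi,1)$, where $\ell_t>0$, and define
$$(T_tw)(\xi)=W(T_t(\xi,1))=\ell_t(\xi)\,w(\tau_t\xi).$$
This action is linear and preserves order. By the above description of $\Lambda$,
\begin{equation}\label{invariance}
G[T_tw]=G[w]\circ\tau_t.
\end{equation}
Its generator $K=\frac{d}{dt}T_t|_{t=0}$ is given, in the two cases, by
\begin{equation}\label{generators}
Kw=J\xi\cdot Dw\qquad\mbox{and}\qquad Kw=\gamma^2e\cdot Dw+(e\cdot\xi)\,w.
\end{equation}

\begin{lem}\label{lem average}
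If $w_1,w_2$ are subsolutions on $B$, then $\frac12(T_tw_1+T_{-t}w_2)$ is a subsolution on $\{\xi\in B:\ \tau_{t}\xi,\ \tau_{-t}\xi\in B\}$.
\end{lem}
\begin{proof}
The function $\nu\circ\tau_t$ is the last coordinate of $T_tN$. It equals $\nu$ for a rotation and $(\cosh t+e\cdot\xi\,\sinh t)\,\nu$ for a boost, so $\nu\circ\tau_t+\nu\circ\tau_{-t}\geq2\nu$. As $\psi$ is a convex increasing function of $\nu$, we get $\psi\circ\tau_t+\psi\circ\tau_{-t}\geq2\psi$. The lemma follows from \eqref{invariance} and the concavity of $G$.
\end{proof}

\subsection{The construction of the barriers}
Let
$$d(\xi)=\Ct^2-|\xi|^2,\qquad b=-a\log d\geq0,\qquad c_0=a\log(2a\Ct)-a.$$
Fix $g\in C^2(\overline B)$ with $g=c_0-f$ on $\partial B$, and set
$$\underline v=b+g-Md,\qquad\overline v=b+g+Md.$$

\begin{lem}\label{lem barriers}
If the constant $M>0$ is large, then $G[\overline v]<\psi<G[\underline v]$ on $B$. Moreover $\underline v^*$ and $\overline v^*$ both satisfy \eqref{asympt}.
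\end{lem}
\begin{proof}
The eigenvalues of $\Lambda[b]^{-1}$ are $\mu=\nu d/(2a)$, with multiplicity $n-1$, and $\mu'=\nu^3d^2/\big(2a(\Ct^2+|\xi|^2)\big)$. Since $\nu=(C^{-2}+d)^{-1/2}$, the value of $a$ gives, as $d\to0$,
\begin{equation}\label{expansions}
\frac{1}{G[b]}=\Big(\frac{n-2}{n}\mu^2+\frac2n\mu\mu'\Big)^{\frac12}=\frac{C^3}{2}d+O(d^2),\qquad C-\nu=\frac{C^3}{2}d+O(d^2).
\end{equation}
Hence $|G[b]-\psi|<m$ on $B$ for some constant $m$. Since $\Lambda[-d]\geq2C^{-3}I$, for large $M$ we have
$$\Lambda[\underline v]\geq\Lambda[b]+mI\qquad\mbox{and}\qquad\Lambda[b]\geq\Lambda[\overline v]+mI.$$
By \eqref{superadd}, $G[\underline v]\geq G[b]+m>\psi$. Likewise $G[\overline v]\leq G[b]-m<\psi$ where $\Lambda[\overline v]\in\Gamma_n$, and $G[\overline v]=0<\psi$ elsewhere.

The supremum defining $b^*(x)$ is attained at $\xi_0=sx/|x|$, where $|x|(\Ct^2-s^2)=2as$. Thus $|x|(\Ct-s)\to a$ as $|x|\to\infty$, and
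$$b^*(x)=s|x|+a\log\frac{2as}{|x|}=\Ct|x|-a\log|x|+c_0+o(1).$$
Now let $q=g\pm Md$, and let $\xi_q$ attain the supremum defining $(b+q)^*(x)$. Then
$$-q(\xi_0)\leq(b+q)^*(x)-b^*(x)\leq-q(\xi_q).$$
As $b\geq0$, we have $x\cdot\xi_q\geq b^*(x)-2\sup|q|$, so $\xi_q-\Ct x/|x|\to0$, and the same holds for $\xi_0$. Since $q$ is continuous on $\overline B$ and equals $c_0-f$ on $\partial B$, \eqref{asympt} follows.
\end{proof}
We fix such an $M$ from now on.

\section{The obstacle problem}\label{sec obstacle}
\subsection{Method of resolution}
Let $\Ct/2<r<\Ct$ and $B_r=\{|\xi|<r\}$. Choose a smooth radial function $\chi:B\to[0,1]$ with compact support, equal to $1$ on $B_r$. We define an obstacle $\omega$, a class $\mathcal{S}$ and its envelope $v$ by
$$\omega=\underline v+\chi\,(\overline v-\underline v),\qquad\mathcal{S}=\{w\mbox{ subsolution on }B:\ w\leq\omega\},\qquad v=\sup_{w\in\mathcal{S}}w.$$
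The function $v$ is convex. Since $\underline v\in\mathcal{S}$,
\begin{equation}\label{trapped}
\underline v\leq v\leq\omega\leq\overline v\quad\mbox{on }B,\qquad v=\omega\quad\mbox{outside }\operatorname{supp}\chi.
\end{equation}
This section proves the following.

\begin{prop}\label{prop obstacle}
On $B_r$ the function $v$ is smooth, $D^2v>0$ and $G[v]=\psi$.
\end{prop}

We first record the usual comparison property of Perron envelopes.

\begin{lem}\label{lem perron}
Let $U$ be an open ball with $\overline U\subset B$, and $w$ a subsolution near $\overline U$. If $w\leq\omega$ in $U$ and $w\leq v$ on $\partial U$, then $w\leq v$ in $U$.
\end{lem}
\begin{proof}
For $\varepsilon>0$ take a smooth convex $\theta:\R\to\R$ with $(s-\varepsilon)^+\leq\theta(s)\leq s^+$; then $0\leq\theta'\leq1$. The regularized maximum $w_3=w_2+\theta(w_1-w_2)$ of two subsolutions is a subsolution, because
$$D^2w_3\geq\theta'D^2w_1+(1-\theta')D^2w_2.$$
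It lies between $\max(w_1-\varepsilon,w_2)$ and $\max(w_1,w_2)$, and equals $w_2$ where $w_1\leq w_2$.

By compactness, the maximum of finitely many elements of $\mathcal{S}$ exceeds $w-\varepsilon$ on $\partial U$. Regularizing it with small enough errors, we find a single $w_2\in\mathcal{S}$ with $w_2>w-\varepsilon$ on $\partial U$. With $w_1=w-\varepsilon$, the function $w_3$ equals $w_2$ near $\partial U$, so it extends by $w_2$ to an element of $\mathcal{S}$. Hence $v\geq w_3\geq w-2\varepsilon$ in $U$.
\end{proof}

\subsection{The $C^{1,1}$ estimate}
The next lemma is the key step. We apply it here to boosts, and in Section \ref{sec away} to rotations.

\begin{lem}\label{lem key}
Let $U$ be an open ball with $\operatorname{supp}\chi\subset U$ and $\overline U\subset B$, and let $K$ be one of the operators \eqref{generators}. Then, in the sense of distributions,
$$K^2v\leq\max_{\overline U}K^2\omega\qquad\mbox{in }U.$$
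\end{lem}
\begin{proof}
For small $t$ let $m(t)$ be the maximum over $\overline U$ of $\frac12(T_t\omega+T_{-t}\omega)-\omega$. If $w_1,w_2\in\mathcal{S}$, then
$$w=\tfrac12(T_tw_1+T_{-t}w_2)-m(t)$$
is a subsolution near $\overline U$ by Lemma \ref{lem average}, and $w\leq\omega$ on $\overline U$. Since $\omega=v$ on $\partial U$, Lemma \ref{lem perron} gives $w\leq v$ in $U$. Taking the supremum over $w_1$ and $w_2$, we obtain
$$T_tv+T_{-t}v-2v\leq2m(t)\qquad\mbox{in }U.$$
Divide by $t^2$ and let $t\to0$. The left-hand side tends to $K^2v$ as a distribution, and the right-hand side tends to $\max_{\overline U}K^2\omega$ because $\omega$ is $C^2$.
\end{proof}

For a boost, $K^2v$ is the sum of $D^2v(\gamma^2e,\gamma^2e)$ and of terms in $v$ and $Dv$. These terms are locally bounded, since $v$ is convex. Summing over the vectors $e$ of an orthonormal basis, we find that $\tr(\gamma^4D^2v)$ is locally bounded from above. As $D^2v$ is a non-negative matrix of measures, it is locally bounded. Thus $v\in C^{1,1}_{loc}(B)$.

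\subsection{The equation: proof of Proposition \ref{prop obstacle}}
We first claim that if a $C^2$ function $\zeta$ touches $v$ from above at $\xi_0$, then $G[\zeta]\geq\psi$ at $\xi_0$. Otherwise $\zeta_\varepsilon=\zeta+\varepsilon|\xi-\xi_0|^2$ satisfies $G[\zeta_\varepsilon]<\psi$ on a ball $|\xi-\xi_0|\leq\delta$, for some small $\varepsilon,\delta>0$. For $w\in\mathcal{S}$, the difference $w-\zeta_\varepsilon$ then has no interior maximum in this ball, and it is at most $-\varepsilon\delta^2$ on the boundary. So $w(\xi_0)\leq v(\xi_0)-\varepsilon\delta^2$ for all $w\in\mathcal{S}$, which is absurd.

Since $G[\overline v]<\psi$, the claim shows that $v<\overline v=\omega$ on $B_r$.

At almost every $\xi_0\in B_r$, the function $v$ has a Taylor polynomial $P$ of order two. Applying the claim to $P+\varepsilon|\xi-\xi_0|^2$ and letting $\varepsilon\to0$ gives $G[P]\geq\psi$ at $\xi_0$. Suppose that this inequality is strict. For $\varepsilon$ small, and then $\delta$ small,
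$$w=P-2\varepsilon|\xi-\xi_0|^2+\varepsilon\delta^2$$
is a subsolution near the ball $|\xi-\xi_0|\leq\delta$. It lies below $\omega$ in this ball and below $v$ on its boundary. Yet $w(\xi_0)>v(\xi_0)$, contrary to Lemma \ref{lem perron}. Therefore $G[v]=\psi$ almost everywhere in $B_r$.

The matrix $\Lambda[v]$ is bounded on $B_r$ and $G[v]\geq1/C$, so $\Lambda[v]$ stays in a compact subset of $\Gamma_n$. By Proposition \ref{prop regularity}, $v$ is $C^{2,\alpha}$ inside $B_r$, and it is smooth by the Schauder theory. \hfill$\square$

\section{Entire solitons with prescribed values at infinity: proof of Theorem \ref{main}}\label{sec entire}
\subsection{The curvature estimate}
Let $v$ be as in Section \ref{sec obstacle}. Its transform $u=v^*$ is a smooth solution of \eqref{soliton} on $Dv(B_r)$, with positive principal curvatures. We regard these as functions of $\xi=Du\in B_r$. From now on $c$ denotes positive constants which depend only on $n$, $C$ and $g$, and not on $r$ or $\chi$.

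\begin{prop}\label{prop curvature}
We have $\kappa_1\leq c\,(C-\nu)$ on $B_r$.
\end{prop}

The proof has two parts.

\subsubsection{Away from $\xi=0$}\label{sec away}
Let $\xi\in B_r\setminus\{0\}$. On the ball of center $\xi$ and radius $(\Ct-|\xi|)/2$ we have $d\geq d(\xi)/2$. Since $|v-b|\leq c$ by \eqref{trapped}, it follows that $v\leq v(\xi)+c$ on that ball, and convexity gives $|Dv(\xi)|\leq c/d(\xi)$.

Let $e$ be a unit vector orthogonal to $\xi$, and let $K$ generate the rotations of unit speed in the plane of $\xi$ and $e$. As $\omega-g$ is radial, $K^2\omega=K^2g\leq c$ on $B$. Lemma \ref{lem key} therefore gives, at the point $\xi$,
$$|\xi|^2D^2v(e,e)-\xi\cdot Dv=K^2v\leq c.$$
Since $\gamma e=e$, and $C-\nu\leq c\,d$ by \eqref{expansions}, we obtain
$$\Lambda[v](e,e)\leq\frac{c}{|\xi|^2\,d}\leq\frac{c}{|\xi|^2(C-\nu)}.$$
This holds on the hyperplane $\xi^\perp$, whose dimension is at least $2$. By the min-max principle, the second smallest eigenvalue $1/\kappa_2$ of $\Lambda[v]$ obeys the same bound. All the curvatures are positive, so $\kappa_1\kappa_2\leq\sigma_2=\binom n2(C-\nu)^2$, and
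\begin{equation}\label{away}
\kappa_1\leq\frac{c\,(C-\nu)}{|\xi|^2}.
\end{equation}

\subsubsection{Near $\xi=0$}\label{sec near}
Fix $p>0$ with $(p+1)(C-1)>nC$, and then $\delta\in(0,\Ct/2)$ so small that
\begin{equation}\label{choice}
(p+1)(1-p|\xi|^2)(C-\nu)>nC\qquad\mbox{for }|\xi|\leq\delta.
\end{equation}
We show that $\sigma_1\nu^p$ has no local maximum in $\{|\xi|<\delta\}$.

We compute on the graph of $u$, in an orthonormal frame. Lower indices on $u$, $\nu$ and $\sigma_1$ denote covariant derivatives, and $h$ is the second fundamental form. The formulas of Gauss, Weingarten and Codazzi, and Simons' identity (see \cite{CY}), read
\begin{gather*}
|\nabla u|^2=\nu^2|\xi|^2,\qquad\nu_i=h_{ik}u_k,\qquad\nu_{ij}=u_k\nabla_kh_{ij}+\nu\,h_{ik}h_{kj},\\
(\sigma_1)_{ij}=\Delta h_{ij}+\sigma_1h_{ik}h_{kj}-|h|^2h_{ij}.
\end{gather*}
Let $F^{ij}=\partial F/\partial h_{ij}$, $L=F^{ij}\nabla_i\nabla_j+u_k\nabla_k$ and $Q=F^{ij}h_{ik}h_{kj}$. Differentiating the equation $F(h)=C-\nu$ once and twice, and using the concavity of $F$, we get
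$$F^{ij}\nabla_kh_{ij}=-\nu_k,\qquad F^{ij}\Delta h_{ij}\geq-\Delta\nu=-u_k(\sigma_1)_k-\nu|h|^2.$$
Since $F^{ij}h_{ij}=C-\nu$ and $|h|^2\leq\kappa_1\sigma_1$, it follows that
\begin{equation}\label{L}
L\nu=\nu Q,\qquad L\sigma_1\geq\sigma_1Q-C|h|^2\geq\sigma_1(Q-C\kappa_1).
\end{equation}

In a frame of principal directions, $F^{ij}$ is diagonal and $F^{ii}=F\,(\sigma_1-\kappa_i)/(2\sigma_2)$. The numbers $\kappa_i(\sigma_1-\kappa_i)$ have sum $2\sigma_2$. The first is the largest, as it exceeds the $i$-th by $(\kappa_1-\kappa_i)(\sigma_1-\kappa_1-\kappa_i)\geq0$. Hence
\begin{equation}\label{Q}
Q\geq F^{11}\kappa_1^2\geq\frac{C-\nu}{n}\,\kappa_1.
\end{equation}
Moreover $\nu_i=\kappa_iu_i$, so that $F^{ij}\nu_i\nu_j\leq\nu^2|\xi|^2Q$.

At a local maximum of $\sigma_1\nu^p$ in $\{|\xi|<\delta\}$ we would have $\nabla\sigma_1/\sigma_1=-p\nabla\nu/\nu$, and so, by \eqref{L},
\begin{align*}
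0\geq L\log(\sigma_1\nu^p)&=\frac{L\sigma_1}{\sigma_1}+p\,\frac{L\nu}{\nu}-p(p+1)\frac{F^{ij}\nu_i\nu_j}{\nu^2}\\
&\geq(p+1)(1-p|\xi|^2)\,Q-C\kappa_1.
\end{align*}
The last expression is positive by \eqref{choice} and \eqref{Q}, a contradiction.

The maximum of $\sigma_1\nu^p$ over $\{|\xi|\leq\delta\}$ is thus attained where $|\xi|=\delta$, and there \eqref{away} bounds it. So $\kappa_1\leq c$ for $|\xi|\leq\delta$, where $C-\nu$ is bounded from below. Together with \eqref{away}, this proves Proposition \ref{prop curvature}. \hfill$\square$

\subsection{Existence}
Let $r_j\to\Ct$, let $v_j$ be the corresponding envelopes, and let $u_j=v_j^*$. By \eqref{trapped},
\begin{equation}\label{between}
\overline v^*\leq u_j\leq\underline v^*\qquad\mbox{on }\R^n.
\end{equation}
Fix $R>0$. If $|x|\leq R$ and $\xi$ attains the supremum defining $u_j(x)$, then $x\cdot\xi-v_j(\xi)\geq-v_j(0)$, whence $b(\xi)\leq R+c$. So $\xi$ lies in a compact subset of $B$ which depends on $R$ but not on $j$. For large $j$ this subset is contained in $B_{r_j}$, and $x=Dv_j(\xi)$.

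On the ball $|x|\leq R$, the function $u_j$ is then a smooth convex solution of \eqref{soliton}, and $C-\nu(Du_j)$ has a positive lower bound independent of $j$. By Proposition \ref{prop curvature}, $D^2u_j$ is uniformly bounded there, and $\mathcal{A}[u_j]$ stays in a fixed compact subset of $\Gamma_2$. Proposition \ref{prop regularity}, with $P=\nu^{1/2}\gamma^{-1}$ and $\rho=C-\nu$ evaluated at $Du_j$, gives uniform interior $C^{2,\alpha}$ bounds.

A subsequence therefore converges in $C^2_{loc}(\R^n)$ to a convex admissible solution $u$ of \eqref{soliton}, which is smooth by the Schauder theory. It satisfies \eqref{asympt} by \eqref{between} and Lemma \ref{lem barriers}, and \eqref{pinching} by Proposition \ref{prop curvature}.

\subsection{Uniqueness}
Let $u$ and $u'$ be admissible solutions of \eqref{soliton} satisfying \eqref{asympt}, and suppose that $u>u'$ somewhere. Since $u-u'$ tends to $0$ at infinity, it attains its maximum on a non-empty compact set $E$. At a point of $E$ we have $Du=Du'$. As $\Gamma_2$ is open and convex, the functions $tu+(1-t)u'$, $0\leq t\leq1$, are all admissible near that point. There $u-u'$ solves a linear elliptic equation with continuous coefficients and no term of order zero. By Hopf's strong maximum principle $E$ is open, which is impossible. So $u\leq u'$, and $u=u'$ by symmetry. Theorem \ref{main} is proved. \hfill$\square$

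\appendix
\section{An auxiliary result on interior regularity}
We use the theorem of Evans and Krylov in the following form \cite[Theorems 6.6 and 8.1]{CC}. Let $\mathcal{F}(X,x)$ be concave and uniformly elliptic in the symmetric matrix $X$, with $\mathcal{F}(0,x)=0$ and $|\mathcal{F}(X,x)-\mathcal{F}(X,y)|\leq c_1|x-y|\,\|X\|$, and let $\rho$ be Lipschitz. Then a bounded viscosity solution $w$ of $\mathcal{F}(D^2w,x)=\rho$ in a ball is $C^{2,\alpha}$ in every smaller concentric ball. The exponent $\alpha>0$ and the norm are controlled by the dimension, the radii, the ellipticity constants, $c_1$, $\|\rho\|_{C^{0,1}}$ and $\sup|w|$. A $C^{1,1}$ function which solves the equation almost everywhere is a viscosity solution, by Bony's maximum principle \cite{Li}.

\begin{prop}\label{prop regularity}
Let $(\Phi,\Gamma)$ be $(F,\Gamma_2)$ or $(G,\Gamma_n)$, and let $\mathcal{K}\subset\Gamma$ be compact. On a ball of $\R^n$, let $\rho$ be a Lipschitz function and $P$ a Lipschitz field of positive definite matrices with $P^{-1}$ bounded. Assume that $w\in C^{1,1}$ satisfies, almost everywhere,
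$$P\,D^2w\,P\in\mathcal{K}\qquad\mbox{and}\qquad\Phi(P\,D^2w\,P)=\rho.$$
Then $w$ is $C^{2,\alpha}$ in every smaller concentric ball, with $\alpha$ and the norm controlled by $n$, $\mathcal{K}$, the radii, $\|P\|_{C^{0,1}}$, $\sup\|P^{-1}\|$, $\|\rho\|_{C^{0,1}}$ and $\sup|w|$.
\end{prop}
\begin{proof}
The function $\widehat\Phi(X)=\min_{Y\in\mathcal{K}}\tr(\Phi'(Y)X)$ is concave and uniformly elliptic on all symmetric matrices. It equals $\Phi$ on $\mathcal{K}$, because $\Phi$ is concave and homogeneous of degree one. Apply the theorem above to $\mathcal{F}(X,x)=\widehat\Phi(P(x)XP(x))$.
\end{proof}
Equations \eqref{soliton} and \eqref{dual} are smooth and elliptic along the solutions considered, so these $C^{2,\alpha}$ solutions are smooth \cite[Lemma 17.16]{GT}.

\end{document}
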